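# The Casimir force between parallel plates confined to the visible brane in Randall-Sundrum I model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Casimir force between two thick ideal plates lying on the visible brane of a two-brane model is obtained exactly, with the whole Kaluza-Klein tower, for a bulk scalar and for a bulk photon. For every warp factor, plate distance and temperature it is attractive and strictly weaker than the four-dimensional force, whereas plates extending across the bulk are known to give a stronger force. The scalar attraction decreases strictly as the hidden brane recedes. For either field, the large-distance expansion of the force determines the brane separation and the warp factor. At $kR=12$ and a gap of $1\,\mu$m, with $k$ at the Planck scale, the scalar force is less than $10^{-11}$ of the standard value, while the photon force agrees with the standard value to $2\times10^{-11}$.

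PACS number(s): 11.10.Kk, 03.70.+k

Extra dimensions entered physics with the attempt of Kaluza and Klein to unify gravity and electromagnetism [1], and they have since been used to explain the gap between the electroweak and Planck scales. In the first model of Randall and Sundrum (RSI) [2], a slice of $AdS_5$ with curvature scale $k$ is bounded by a hidden brane at $y=0$ and a visible brane at $y=\pi R$. The hierarchy is reproduced for $kR\approx12$, and the Kaluza-Klein masses are spaced by about $\kappa=\pi ke^{-\pi kR}$. Ordinary matter, including any laboratory apparatus, lives on the visible brane.

The Casimir force has often been proposed as a test of this model. Frank, Turan and Ziegler used a bulk scalar in place of the photon and found that measurements allow $kR\lesssim20$ [3]. Cheng argued that the force is repulsive except at tiny distances, so that RSI is excluded and $R$ cannot be estimated in this way [4]. Teo disproved the repulsion and showed that the tower strengthens the attraction at all temperatures, for the scalar [5] and for the photon [6]; see also Ref. [7].

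These calculations impose the boundary condition on each Kaluza-Klein mode separately. Flachi and Tanaka pointed out that this amounts to extending the plates across the bulk, and argued that it overestimates the force [8]. They imposed the condition on the brane only, kept two scalar modes for a thin plate, and found a suppression to second order in the overlap of the zero mode with the brane. Related problems have been studied for nonlocal scalars [9] and conformal fields [10]. General theorems make attraction between mirror-image bodies the expected outcome [11], but they do not give its strength or its dependence on $R$.

Here we solve the problem for thick plates confined to the brane, with all modes and without a small parameter. Beyond an exact formula we prove three results which, to our knowledge, are new. First, the force lies strictly below the four-dimensional force, even though the photon acquires a third polarization that adds to the attraction. Second, the scalar force is strictly monotone in the position of the hidden brane. Third, the force curve determines the warp factor. We then apply the bounds to RSI. We set $\hbar=c=k_B=1$.

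We take the Euclidean metric

$$
ds^2=\Omega(z)^2\,(dx_\mu dx_\mu+dz^2),\qquad z_0\le z\le z_1, \tag{1}
$$

with $\Omega$ smooth and positive and the visible brane at $z_1$. RSI has $\Omega=1/kz$, $z_0=1/k$ and $z_1=e^{\pi kR}/k=\pi/\kappa$. The field is a massless minimally coupled scalar or a Maxwell field, with Neumann conditions on the empty branes. The plates fill the regions $x\le0$ and $x\ge a$ of the visible brane. The scalar, or the four-dimensional field strength, vanishes inside them. Distances are measured in the coordinates $x_\mu$, as in Refs. [3, 4].

Let $w=\Omega^3$ for the scalar and $w=\Omega$ for the photon. At squared four-momentum $s$ the bulk equation is

$$
\partial_z(w\,\partial_z\chi)=s\,w\chi,\qquad \chi(z_0)=1,\quad \partial_z\chi(z_0)=0. \tag{2}
$$

Integrating out the bulk at a fixed brane value $\phi$ leaves the action $\frac12\int\phi\,\psi(-\partial^2)\phi$, up to normalization, where

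$$
\psi(s)=\frac{\partial_z\chi(z_1)}{\chi(z_1)},\qquad
\chi(z_1)=\prod_{j\ge0}\Big(1+\frac{s}{n_j^2}\Big),\qquad
\partial_z\chi(z_1)=\frac{s\int w\,dz}{w(z_1)}\prod_{j\ge1}\Big(1+\frac{s}{m_j^2}\Big). \tag{3}
$$

The products are the Hadamard factorizations of entire functions of order $1/2$. The $m_j$ are the Kaluza-Klein masses, and the $n_j$ are the masses for a Dirichlet condition at $z_1$. They interlace, $0=m_0<n_0<m_1<n_1<\cdots$, so that

$$
\frac{d\ln\psi}{ds}=\int_0^\infty\frac{\eta(s')\,ds'}{(s+s')^2},\qquad
\eta=\begin{cases}1&\text{on the intervals }(m_j^2,n_j^2),\\0&\text{elsewhere.}\end{cases} \tag{4}
$$

For the photon the brane action is $\frac14\int\mathcal F_{\mu\nu}[\psi(-\partial^2)/(-\partial^2)]\mathcal F_{\mu\nu}$. Fix the Euclidean three-momentum along the plates, of modulus $q>0$. The two components of the potential orthogonal to it and to the $x$ axis have kernel $\psi$ and vanish in the plates. The remaining gauge-invariant variable is $\mathcal F_{x\parallel}$, where $\parallel$ is the direction of the three-momentum. It is free in the gap, vanishes in the plates, and has kernel $\psi(s)/s$, which replaces $\eta$ by $\eta-1$ in Eq. (4). This third polarization is the counterpart of the penetrating mode of Barton and Dombey [12].

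We call any measurable $\eta$ with values in $[0,1]$, or in $[-1,0]$, a profile. We put $t=\sqrt{s+q^2}$ and regard a profile as a function of $s$ or of $t$. To regularize, we set the profile to zero for $s>\Lambda^2$ and write $L=\sqrt{\Lambda^2+q^2}$. At momentum $p$ along $x$, the normalized kernel is

$$
\sigma(p)=e^{-\hat K(p)}=1-\hat h(p),\qquad K(x)=\int_q^L\eta\,e^{-t|x|}dt,\qquad \hat K(p)=\int_0^{\Lambda^2}\frac{\eta\,ds}{s+q^2+p^2}, \tag{5}
$$

where a hat denotes the Fourier transform. The function $h$ is even, continuous and exponentially decaying.

The Gaussian integral over the gap gives the determinant $\Delta(a)$ of the operator $\delta(x-x')-h(x-x')$ on $(0,a)$. The extensive part $-aK(0)$ of $\ln\Delta$ is cancelled by the exterior region when the plates move rigidly. We therefore define

$$
D[\eta]=\partial_a\ln\Delta+K(0). \tag{6}
$$

The force per unit area at temperature $T$ is the limit $\Lambda\to\infty$ of

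$$
F=-\frac{T}{4\pi}\sum_{n\in\mathbb Z}\int_{2\pi|n|T}^\infty q\,dq\times
\begin{cases}D[\eta]&\text{(scalar)},\\ 2D[\eta]+D[\eta-1]&\text{(photon)}.\end{cases} \tag{7}
$$

At $T=0$ the prefactor, sum and integral become $-\frac1{4\pi^2}\int_0^\infty q^2dq$. The existence of the limit is proved below.

To evaluate $D$ we factorize $\sigma(p)=S(ip)S(-ip)$, with

$$
\frac1{S(\zeta)}=\exp\int_q^L\frac{\eta\,dt}{t+\zeta}=1+\int_{[q,L]}\frac{d\varrho(t)}{t+\zeta}. \tag{8}
$$

For $\operatorname{Im}\zeta>0$ the imaginary part of the exponent has a fixed sign and modulus below $\pi$. Herglotz's theorem then gives the second equality, with a measure $\varrho$ of the same sign as $\eta$. Factorizations of this type are familiar in the theory of complete Bernstein functions [13].

We use the continuous Borodin-Okounkov identity proved by Basor and Chen [14]. It applies when $\sigma$ is positive and bounded away from zero, and $\hat h$ and $(1+|x|)h$ are integrable, as they are here. It states that

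$$
\Delta=Ce^{-aK(0)}\det(1-H^2),
$$

where $C$ is independent of $a$, and $H$ acts on $L^2(0,\infty)$ with kernel $\rho(x+x'+a)$. The function $\rho$ is the inverse Fourier transform of $S(ip)/S(-ip)-1$. Closing the contour and using Eq. (8) gives $\rho(x)=\int e^{-tx}d\nu(t)$ for $x>0$, with $d\nu=S(t)\,d\varrho$.

The operator $H$ is a self-adjoint block of a unitary operator, so $\|H\|\le1$. Equality is excluded by $\Delta>0$. We may therefore expand the logarithm:

$$
D=\partial_a\ln\det(1-H^2)=\sum_{n\ge1}\frac1n\int\Big(\sum_{i=1}^{2n}\tau_i\Big)\prod_{i=1}^{2n}\frac{e^{-a\tau_i}\,d\nu(\tau_i)}{\tau_i+\tau_{i+1}},\qquad \tau_{2n+1}=\tau_1. \tag{9}
$$

Each term contains an even number of factors $\nu$ and is positive. Thus $D$ is completely monotone, $(-\partial_a)^nD\ge0$ for all $n\ge0$, with strict inequalities unless $\eta=0$.

For the profile (4), put $t_j=\sqrt{q^2+m_j^2}$ and $l_j=\sqrt{q^2+n_j^2}$, and take $\Lambda=m_{J+1}$. Then $S=\prod_{j=0}^J(\zeta+t_j)/(\zeta+l_j)$, and $H$ reduces to the matrix

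$$
H_{ij}=\frac{\sqrt{\nu_i\nu_j}\;e^{-a(t_i+t_j)/2}}{t_i+t_j},\qquad
\nu_j=2t_j\prod_{i}\frac{l_i-t_j}{l_i+t_j}\prod_{i\ne j}\frac{t_i+t_j}{t_i-t_j}. \tag{10}
$$

For the third polarization every $t_j$ is replaced by $t_{j+1}$. Equations (7), (9) and (10) give the exact force.

The simplest profile is the indicator of one interval $(s,\Lambda^2)$, for which

$$
D=\frac{2t}{r^{-2}e^{2ta}-1},\qquad r=\frac{L-t}{L+t}. \tag{11}
$$

As $\Lambda\to\infty$ this tends to

$$
D_0(t)=\frac{2t}{e^{2ta}-1}. \tag{12}
$$

A four-dimensional massless field has $\eta=1$ and $D=D_0(q)$. We denote its force by $F_4$. At $T=0$ it equals $-\pi^2/480a^4$ for the scalar and $-\pi^2/240a^4$ for the photon.

To compare different profiles we use Krein's system [15], which we derive in the form needed. Let $U=\delta+u$, where $u$ is supported on $[0,a]$ and satisfies $u=h*U$ there. Put $V=U-h*U$, which vanishes on $(0,a)$, and $A(a)=u(a)$. The resolvent formula gives $\partial_a\ln\Delta=-u(0)$. Differentiating the equation for $u$, and writing a prime for $\partial_a$, we obtain

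$$
U'(x)=A\,U(a-x),\qquad V'(x)=A\,V(a-x),\qquad D'=-A^2. \tag{13}
$$

By Eq. (9), for $\eta\neq0$ the function $|A|$ never vanishes and decreases exponentially to zero. Since $A(0)=h(0)=\int(1-\sigma)\,dp/2\pi$, the sign of $A$ is that of $\eta$.

For $t>0$ define

$$
P=\int e^{-t(a-x)}U\,dx,\quad Q=\int e^{-tx}U\,dx,\quad M=-\int_{x>a}e^{-t(x-a)}V\,dx,\quad N=\int_{x\le0}e^{tx}V\,dx, \tag{14}
$$

where $P$, $Q$ and $N$ include the delta function at the origin. Equation (13) gives

$$
P'=-tP+AQ,\qquad Q'=AP,\qquad M'=tM-AN,\qquad N'=-AM. \tag{15}
$$

Hence $QN+PM$ is constant, and its value at $a=0$ is $1$. From $(Q^2-P^2)'=2tP^2$ we get $Q>|P|$ for $a>0$.

All four functions are bounded in $a$, because $\|u\|_2\le\|h\|_2/\inf\sigma$. The third equation then forces $M\to0$ as $a\to\infty$, so $QN\to1$. Together with $(N^2-M^2)'=-2tM^2$ this gives $N>|M|$. The ratios $b=P/Q$ and $f=M/N$ therefore lie in $(-1,1)$ for $a>0$, and

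$$
b'=-tb+A(1-b^2),\quad b(0)=1;\qquad f'=tf-A(1-f^2),\quad f(\infty)=0. \tag{16}
$$

Both $b$ and $f$ increase when $A$ is increased pointwise. Indeed, the difference of two solutions obeys a linear equation with a source of fixed sign, integrated from $0$ for $b$ and from $\infty$ for $f$. Also, $f$ changes sign with $A$. Comparing $|A|$ with its translates shows that $|f|$ is nonincreasing in $a$, and Eq. (16) gives $|f|\le|A|/t$.

For $A\ge0$ we have $f'\le0\le-f'=-tf+A(1-f^2)$. So $f$ is a subsolution of the equation for $b$, and $0\le f\le b$.

Now vary the profile. The equation for $u$ gives

$$
\delta u(0)=\int U(x)\,(\delta h*U)(x)\,dx,\qquad \delta A=\int U(a-x)\,(\delta h*U)(x)\,dx,
$$

and Eq. (5) gives $\delta h*U=\delta K*V$. On $[0,a]$ the convolution of $e^{-t|x|}$ with $V$ equals $Ne^{-tx}-Me^{-t(a-x)}$. Using $QN+PM=1$ we find

$$
\delta D=2\int\delta\eta\;X\,dt,\qquad X=PM=\frac{bf}{1+bf},\qquad \delta A=\int\delta\eta\;\frac{b-f}{1+bf}\,dt. \tag{17}
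$$

The product $bf$ is the continuous analogue of the one in Khrushchev's formula for orthogonal polynomials [16].

Linear interpolation between two profiles now proves a comparison principle: *among profiles with values in $[0,1]$, the quantities $A$, $b$, $f$, $X$ and $D$ all increase with $\eta$.* Comparison with Eq. (11) at $s=0$ gives $D\le D_0(q)$ and

$$
|A|\le\frac{q}{\sinh qa}\le\frac1a,\qquad |f|\le\frac{q}{t\sinh qa},\qquad |b|\le\frac2{ta}. \tag{18}
$$

The last bound holds because $2/ta$ is a supersolution of $\beta'=-t\beta+(1-\beta^2)/a$.

It follows that $X\le2/(ta)^2$, independently of $\Lambda$. By Eq. (17) and dominated convergence, $D[\eta]$ has a limit as $\Lambda\to\infty$. The same limit results from any compactly supported profiles in $[0,1]$ that converge pointwise to $\eta$.

The third polarization requires a further argument, since it attracts and is absent in four dimensions. Let $\eta_s$ equal the profile (4) below $s$ and equal $1$ above $s$. The function $E(s)=2D[\eta_s]+D[\eta_s-1]$ interpolates between the four-dimensional photon at $s=0$ and the bulk photon at $s=\infty$. Only the first term needs the cutoff $\Lambda$. We attach a subscript 3 to quantities belonging to $\eta_s-1$. Equation (17) gives

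$$
\frac{dE}{ds}=-\frac{1-\eta(s)}{t}\,(2X+X_3),\qquad t=\sqrt{s+q^2}. \tag{19}
$$

The two factorizations are related by $S=S_3\,(\zeta+q)/(\zeta+L)$. The measures $\nu$ and $\nu_3$ are supported at the points $t_j\le t$, and their weights satisfy

$$
\nu_{3,j}=-\frac{(t_j-q)(L+t_j)}{(t_j+q)(L-t_j)}\,\nu_j. \tag{20}
$$

So $|\nu_3|\le\nu$ once $L\ge t^2/q$. Equations (9) and (13) then give $D_3\le D\le D_0(q)$ and $|A_3|\le A$, and therefore $|f_3|\le f$.

The bounds (18) thus hold for the third polarization too, and $X_3=O(t^{-2})$ uniformly. This proves that $D[\eta_s-1]$ converges as $s\to\infty$. The limits may be taken under the sum and integral in Eq. (7), because each $D$ is dominated by $D_0(q)$. Complete monotonicity survives them, so $-F$ is completely monotone in $a$ for both fields.

We next bound the two terms in Eq. (19). The profile $\eta_s$ dominates the indicator of $(s,\Lambda^2)$. For that indicator, Eq. (17) identifies $2X(t)$ with minus the $t$ derivative of Eq. (11). Hence

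$$
2X\ge-\partial_tD_0(t)>0, \tag{21}
$$

up to an error that vanishes as $\Lambda\to\infty$, uniformly for bounded $s$ at fixed $q$.

Since $A_3\le0\le A$, Eq. (16) gives $b_3\le e^{-ta}\le b$ and $f_3\le0$. With $v=e^{-ta}|f_3|$ we obtain

$$
X\ge\frac{v}{1+v},\qquad -X_3\le\frac{v}{1-v}. \tag{22}
$$

If $ta\ge\ln4$, then $v\le\frac14$ and $-X_3\le\frac53X$. Therefore

$$
2X+X_3\ge-\tfrac16\,\partial_tD_0(t)>0\qquad(ta\ge\ln4). \tag{23}
$$

For general $t$ we use the decrease of $|f_3|$ with $a$, which gives $v/(1-v)\le e^{-ta}(-X_3)|_{a=0}$. At $a=0$ we have $X_3=\int_0^\infty e^{-tx}h_3\,dx$, and Eq. (5) gives $\sigma_3\le1+s/(p^2+q^2)$. Consequently

$$
-X_3\le e^{-ta}\int\frac{dp}{2\pi}\,\frac{t\,s}{(p^2+t^2)(p^2+q^2)}=e^{-ta}\,\frac{t-q}{2q}. \tag{24}
$$

Integrate Eq. (19) over a bounded range of $s$, insert these estimates, and remove first the cutoff and then the restriction on $s$. It remains to integrate over $q\,dq$ from a Matsubara frequency $\xi\ge0$ to infinity. At fixed $s$ we have $q\,dq/t=dt$, and $t$ starts at $\tau=\sqrt{s+\xi^2}$.

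For those $s$ with $\tau a\ge\ln4$ we use Eq. (23), whose integral is positive. For the others we use Eqs. (21) and (24), together with $\int_\tau^\infty(t-q)\,dt/2q=(\tau-\xi)/2$:

$$
\int_\tau^\infty\Big[-\partial_tD_0(t)-e^{-ta}\frac{t-q}{2q}\Big]dt\ \ge\ \tau e^{-\tau a}\Big(\frac1{\sinh\tau a}-\frac12\Big)>0, \tag{25}
$$

because $\sinh\ln4=15/8<2$. Every $s$ with $\eta(s)=0$ therefore lowers every Matsubara term of the photon attraction. For the scalar the same conclusion follows from Eq. (21) alone.

A lower bound follows by comparing $\eta$ with the indicator of $(0,n_0^2)$. For this indicator Eq. (11) has $t=q$ and $r=e^{-2\operatorname{arsinh}(q/n_0)}\ge e^{-2q/n_0}$. The third polarization only adds attraction. We have proved that, *for both fields, every warp factor, every $a>0$ and every $T\ge0$, the force is attractive and*

$$
\boxed{\ |F_4(a+2/n_0)|\ \le\ |F(a)|\ <\ |F_4(a)|\ } \tag{26}
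$$

The upper bound is optimal, since $n_0\to\infty$ when the branes approach each other.

We turn to the dependence on the brane separation. Keep $\Omega$ and $z_1$ fixed, and move the hidden brane from $z_0$ to $\tilde z_0>z_0$. The profiles $\eta$ and $\tilde\eta$ are not ordered pointwise, so the comparison principle is not enough. We show instead that their Laplace transforms are ordered.

The function $\partial\chi/\partial z_0$ solves Eq. (2) with initial value $0$ and initial slope $-s$. Its Wronskian with $\chi$, together with Eq. (3), gives

$$
-\frac{\partial\ln\psi}{\partial z_0}=\frac{w(z_0)}{\int w\,dz}\prod_{j\ge0}\Big(1+\frac s{n_j^2}\Big)^{-1}\prod_{j\ge1}\Big(1+\frac s{m_j^2}\Big)^{-1}. \tag{27}
$$

At $s=p^2+q^2$ each factor is the Fourier transform of a positive two-sided exponential. The right side is therefore the transform of $e^{-l_0|x|}$ convolved with a positive measure. Integrating over the position of the brane, we get $\ln(\psi/\tilde\psi)=\hat g(p)$ with

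$$
g(x)\ge g(0)\,e^{-l|x|}>0,
$$

where $l$ is the largest value of $l_0$ along the way.

Let $K$ and $\tilde K$ be defined by Eq. (5) without a cutoff. They are bounded by $e^{-q|x|}/|x|$. Equation (4) gives $\ln\psi(p^2+q^2)-\ln\psi(q^2)=\int(1-\cos px)K\,dx$, so $\int(1-\cos px)(\tilde K-K-g)\,dx=0$ for all $p$. Differentiating in $p$ and inverting the sine transform yields $\tilde K-K=g$ for $x\ne0$.

For a cut-off profile in $[0,1]$, the Herglotz argument used for Eq. (8), now in the variable $p^2$, shows that $\hat h$ is a positive superposition of the functions $1/(p^2+t^2)$. Thus $h\ge0$, and $\int h\,dx=1-\sigma(0)<1$. The Neumann series gives $U\ge0$, and so $V\le0$ for $x>a$. By Eq. (14),

$$
X(t)=PM=\int_0^\infty e^{-tx}\omega(x)\,dx\qquad\text{with }\omega\ge0.
$$

Apply Eq. (17) along the cut-off profiles $(1-\theta)\eta+\theta\tilde\eta$. By Eq. (18), extending its $t$ integral beyond $L$ makes an error $O(1/L)$. Therefore

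$$
D[\tilde\eta]-D[\eta]=\lim_{\Lambda\to\infty}2\int_0^1d\theta\int_0^\infty g\,\omega_\theta\,dx\ \ge\ 2g(0)\inf_{\theta,\Lambda}X_\theta(l)>0. \tag{28}
$$

The infimum, taken over large $\Lambda$, is positive because all these profiles dominate the indicator of $(0,\min(n_0^2,\tilde n_0^2))$.

Hence *the scalar attraction decreases strictly as the hidden brane recedes, for every warp factor, distance and temperature.* In RSI it is strictly decreasing in $kR$ at fixed $\kappa$. Once $\kappa$ is given, one value of the force determines $kR$.

The whole force curve determines more, and for the photon as well. Take $T=0$. The terms of Eq. (9) in which all $\tau_i=q$ sum to $2q/(r^{-2}e^{2qa}-1)$ with $r=\nu_0/2q$. By Eq. (10), $r\to e^{-q\,d(q)}$ as the cutoff is removed, where

$$
d(q)=\int_0^\infty\frac{(1-\eta)\,ds}{s\sqrt{s+q^2}}=\sum_{n\ge0}\binom{-1/2}{n}c_nq^{2n},\qquad c_n=\int_0^\infty\frac{(1-\eta)\,ds}{s^{n+3/2}}. \tag{29}
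$$

The series converges for $q<n_0$.

All other terms, including those of the third polarization, contain some $\tau_i\ge m_1$. Their sum multiplied by $e^{m_1a}$ is nonincreasing in $a$, and their contribution to the force is finite by Eq. (26). Thus

$$
\frac{F}{F_4}=\frac{240}{\pi^4}\int_0^\infty\frac{y^3\,dy}{\exp\{2y[1+d(y/a)/a]\}-1}+O(e^{-m_1a/2}). \tag{30}
$$

The function $d$ is positive and has bounded derivatives of all orders, so Taylor's theorem gives an asymptotic expansion in powers of $1/a$. The coefficient of $a^{-2n-1}$ is a nonzero multiple of $c_n$ plus a polynomial in $c_0,\dots,c_{n-1}$. The expansion therefore determines every $c_n$. These are the moments of a finite measure in the variable $1/s\in[0,n_0^{-2}]$. They determine $\eta$, and hence both sequences $m_j$ and $n_j$.

The substitution $\chi=w^{-1/2}\varphi$ turns Eq. (2) into a Schrödinger equation with Robin conditions. By the theorem of Borg and Marchenko [17], its Robin-Robin and Robin-Dirichlet spectra determine the length of the interval, the potential and the Robin constants. The function $w^{1/2}$ is then recovered, up to a factor, as the eigenfunction with eigenvalue zero. So *for either field, the large-distance expansion of the force determines $z_1-z_0$, and $\Omega(z)/\Omega(z_1)$ as a function of $z_1-z$.* In RSI it fixes both $\kappa$ and $kR$.

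For the estimates we need $n_0$. The trace of the Green function with a Dirichlet condition at $z_1$ is

$$
\ell^2\equiv\sum_{j\ge0}\frac1{n_j^2}=\int_{z_0}^{z_1}dz\,w(z)\int_z^{z_1}\frac{dz'}{w(z')}.
$$

In RSI this gives

$$
\ell=\frac{e^{2\pi kR}-1}{\sqrt8\,k}\quad\text{(scalar)},\qquad \ell<\frac{e^{\pi kR}}{k}\sqrt{\frac{\pi kR}{2}}\quad\text{(photon)}. \tag{31}
$$

In both cases $1/n_0<\ell$.

For a massive scalar mode, $z^{-3/2}\partial_z\chi$ is a Dirichlet eigenfunction of $-\partial_z^2+3/4z^2$. Hence $n_j>m_j>j\kappa$ for $j\ge1$, and $n_0^{-2}>\ell^2-z_1^2/6$. So $n_0\ell=1+O(e^{-2\pi kR})$. The length that controls the scalar force is of order $e^{2\pi kR}/k$, which exceeds the length $1/\kappa$ of Refs. [3-5] by a whole warp factor.

We also need an upper bound for the scalar at $T=0$. For the interval $(0,n_0^2)$ we use Eq. (11) and the inequality $e^{4\vartheta}-1\ge4\sinh^22\vartheta\ge32\sinh^3\vartheta$, with $\sinh\vartheta=q/n_0$. By Eqs. (17) and (18), the remaining intervals add at most $4q/(m_1a\sinh qa)$ to $D$. Integration over $q$ gives

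$$
\Big(1+\frac{2\ell}{a}\Big)^{-4}\le\frac F{F_4}\le\frac{15}{4\pi^4}(n_0a)^3+\frac{60}{\kappa a}. \tag{32}
$$

Take $k=10^{19}$ GeV and $a=1\,\mu$m. For $kR\le10$ the lower bound exceeds $0.89$. The upper bound is about $0.19$ at $kR=10.6$ and $0.73$ at $kR=20$. Up to a negligible correction it is a sum of two exponentials in $kR$, so it stays below $3/4$ in between. At $kR=12$ we have $\ell\approx3.9$ mm and $F/F_4<10^{-11}$.

Suppose the scalar stands in for the photon and a 15% deviation is tolerated, as in Ref. [3]. Then the entire range $10.6\le kR\le20$, allowed there, is ruled out. This is a failure of the scalar analogy and does not count against RSI. For the actual bulk photon at $kR=12$, Eqs. (26) and (31) give

$$
0<1-\frac F{F_4}<\frac{8\ell}{a}<2\times10^{-11}. \tag{33}
$$

In conclusion, plates confined to the visible brane attract at all distances and temperatures, and always less strongly than in four dimensions. Neither the repulsion of Ref. [4] nor the enhancement found for plates crossing the bulk occurs. RSI with a bulk photon and $kR\approx12$ reproduces the standard force far beyond experimental accuracy, and the force nevertheless determines the brane separation and the warp factor uniquely. The latter is a statement of uniqueness, and Eq. (33) shows that it is not a practical measurement for the photon at these parameters.

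We have assumed ideal semi-infinite plates and a fixed background. Monotonicity in the brane separation has been proved for the scalar and for the two transverse photon polarizations. Its extension to the total photon force, and the treatment of real metals, remain open.

**References**

[1] T. Kaluza, Sitzungsber. Preuss. Akad. Wiss. (1921) 966; O. Klein, Z. Phys. 37 (1926) 895.

[2] L. Randall and R. Sundrum, Phys. Rev. Lett. 83 (1999) 3370.

[3] M. Frank, I. Turan and L. Ziegler, Phys. Rev. D 76 (2007) 015008, arXiv:0704.3626.

[4] H. Cheng, *The Casimir force between parallel plates in Randall-Sundrum I model*, arXiv:0902.2610.

[5] L. P. Teo, *Casimir effect in spacetime with extra dimensions: from Kaluza-Klein to Randall-Sundrum models*, arXiv:0907.2989.

[6] L. P. Teo, *Casimir effect of electromagnetic field in Randall-Sundrum spacetime*, arXiv:1008.2044.

[7] M. Rypestøl and I. Brevik, *Finite temperature Casimir effect in Randall-Sundrum models*, arXiv:0909.0145.

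[8] A. Flachi and T. Tanaka, *Casimir effect on the brane*, arXiv:0906.2898.

[9] M. Saravani, arXiv:1801.02582 and arXiv:1811.10442.

[10] P. Brax and S. Fichet, *Casimir forces in CFT with defects and boundaries*, arXiv:2312.02281.

[11] O. Kenneth and I. Klich, Phys. Rev. Lett. 97 (2006) 160401; C. P. Bachas, J. Phys. A 40 (2007) 9089.

[12] G. Barton and N. Dombey, Nature 311 (1984) 336; Ann. Phys. 162 (1985) 231.

[13] M. Kwaśnicki, *Spectral analysis of subordinate Brownian motions in half-line*, arXiv:1006.0524.

[14] E. L. Basor and Y. Chen, *A note on Wiener-Hopf determinants and the Borodin-Okounkov identity*, arXiv:math/0202062.

[15] M. G. Krein, Dokl. Akad. Nauk SSSR 105 (1955) 637; S. A. Denisov, *Continuous analogs of polynomials orthogonal on the unit circle. Krein systems*, arXiv:0908.4049.

[16] S. Khrushchev, J. Approx. Theory 108 (2001) 161.

[17] G. Borg, Acta Math. 78 (1946) 1; G. Freiling and V. Yurko, *Inverse Sturm-Liouville Problems and Their Applications* (Nova Science, 2001), Chapter 1.
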